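\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\calclayout

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathscr L}
\newcommand{\FF}{\mathscr F}
\newcommand{\RR}{\mathscr R}
\newcommand{\Prob}[1]{{\mathscr P}(#1)}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Markov representation of Wasserstein-Orlicz curves]{Markov representation of curves in extended Wasserstein-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every absolutely continuous curve in the Wasserstein-Orlicz space over an extended Polish space is the family of marginals of a \emph{Markov} process with absolutely continuous paths and minimal speed. The only growth condition on the Orlicz function is superlinearity, which is necessary; without it a Markov representation by paths of bounded variation still exists. This strengthens a theorem of Lisini and answers a question of Boubel and Juillet, who treated the quadratic distance on the real line. The proof rests on a selection theorem for families of Hilbert space contractions. We also apply it to geodesics, to the continuity and Fokker-Planck equations, and to Kellerer's theorem in arbitrary dimension.
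\end{abstract}
\maketitle

\section{Introduction}
In this paper we strengthen the representation theorem of Lisini \cite[Theorem 3.1]{Lisini14}.
That theorem concerns an absolutely continuous curve $(\mu_t)$ of probability measures on an extended Polish space $(X,\tau,\sfd)$, in the Wasserstein-Orlicz distance $W_\psi$.
Assuming that $\psi$ is superlinear and that $\psi'(0)=0$, it gives a probability measure $\eta$ on absolutely continuous curves $u$ in $X$, with marginals $\mu_t$, whose speed is the least possible:
\begin{equation}\label{intro:speed}
 \big\||u'|(t)\big\|_{L^\psi_\eta}=|\mu'|(t)\qquad\text{for a.e. }t.
\end{equation}
The distances $W_p$, $1<p<\infty$, had been considered in \cite{Lisini07} and the distance $W_\infty$ in \cite{ADM}; see also \cite[Chapter 8]{AGS} and \cite{ST}.
For $W_1$ continuous paths are not enough, and Abedi, Li and Schultz \cite{ALS24,ALS26} obtained a representation by paths of bounded variation on complete separable metric spaces.

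None of these results says how the future of a path depends on its past.
Lisini's measure is a limit of Markov chains, but the Markov property is not preserved by narrow limits.
Boubel and Juillet \cite{BJ21} proved that $\eta$ can be chosen Markov for the distance $W_2$ on $X=\R$, by means of their Markov-quantile process \cite{BJ22}, whose construction uses the order of the line.
In the last section of \cite{BJ21} they ask whether a Markov representation of minimal energy exists in $\R^d$ or in metric spaces.
Recent results on Markov representations in higher dimension need additional structure.
Pitcho gives conditions under which the limits of successive Markov modifications of a measure are Markov \cite{Pitcho1}, and proves existence and uniqueness of an incompressible Markov representation for divergence-free fields that are $BV$ in space away from a closed countable set of times \cite{Pitcho2}.
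For Fokker-Planck equations the Markov property is known under uniqueness assumptions, see \cite{BCR}.

Here we answer the question of Boubel and Juillet affirmatively, on every extended Polish space and for the whole range of Orlicz functions.
Every right continuous curve of bounded $W_\psi$-variation has a Markov representation of minimal variation.
If $\psi$ is superlinear and the curve is absolutely continuous, then so are the paths, and \eqref{intro:speed} holds.
The condition $\psi'(0)=0$ is not needed.
The precise statement is Theorem \ref{th:main}.
We also determine the functions $\psi$ for which finite $L^\psi$-energy passes from the curve to the paths (Proposition \ref{prop:energy}).

As in \cite{BJ21}, the Markov property refers to the natural filtration and to all deterministic times.
For the right continuous filtration the result is false.
We do not decide whether it extends to the stopping times of the natural filtration (Remark \ref{rem:filtration}).

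The strategy differs from that of \cite{Lisini07,Lisini14}.
For $s<t$ we consider all the plans between $\mu_s$ and $\mu_t$ whose cost does not exceed the length of the curve on $[s,t]$.
These sets are compact and stable under composition, and we select one plan from each of them so that the Chapman-Kolmogorov equations hold.
This formulation goes back to Kellerer \cite{Kellerer}.
In his work and in \cite{BJ22} the selection relies on special classes of kernels on $\R$, on which composition is jointly continuous.
In general composition is only separately continuous, and our main tool, Theorem \ref{th:selection}, shows that this is sufficient.
Its proof borrows two classical ideas: the passage to a minimal object, as in Ellis' lemma on idempotents \cite{Ellis}, and the use of points where weak and strong convergence agree, in the spirit of the proof by Namioka and Asplund of the Ryll-Nardzewski theorem \cite{NA}.

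Section \ref{notation} contains the setting and the selection theorem.
The main theorem is proved in Section \ref{main}, where we also discuss its sharpness.
Section \ref{applications} is devoted to geodesics, to a Markov superposition principle without uniqueness assumptions, and to Markov martingales with given marginals in $\R^d$.

\section{Notation and preliminary results}\label{notation}

\subsection{Extended Polish spaces and Orlicz norms}
Following \cite{AGS14,Lisini14}, we call $(X,\tau,\sfd)$ an extended Polish space if $(X,\tau)$ is Polish and $\sfd:X\times X\to[0,+\infty]$ is a complete extended distance, lower semicontinuous for $\tau\times\tau$, such that $\sfd$-convergence implies $\tau$-convergence.
Borel sets, the space $\Prob X$ of probability measures and narrow convergence refer to $\tau$.

Throughout the paper
\begin{equation}\label{hp:psi}
\begin{gathered}
 \psi:[0,+\infty)\to[0,+\infty]\ \text{ is convex and lower semicontinuous},\\
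 \psi(0)=0,\qquad \lim_{x\to+\infty}\psi(x)=+\infty,\qquad \psi(x)<+\infty\ \text{ for some }x>0.
\end{gathered}
\end{equation}
Such a function is non-decreasing, and we set $\psi(+\infty)=+\infty$.
It is \emph{superlinear} if $\psi(x)/x\to+\infty$ as $x\to+\infty$.
For a finite measure $\nu$ and a measurable $f$ with values in $[0,+\infty]$ we put
$$\|f\|_{L^\psi_\nu}:=\inf\Big\{\lambda>0:\int\psi(f/\lambda)\,d\nu\le1\Big\}.$$
We use the following standard facts (see \cite{RaoRen}).
The norm is monotone and subadditive, and $\int f\,d\nu\le c\|f\|_{L^\psi_\nu}$ with $c$ independent of $f$.
For $\lambda>0$, the inequality $\|f\|_{L^\psi_\nu}\le\lambda$ is equivalent to $\int\psi(f/\lambda)\,d\nu\le1$.
Finally, the inequalities of Fatou and Minkowski hold:
\begin{align}
 \big\|\liminf_n f_n\big\|_{L^\psi_\nu}&\le\liminf_n\|f_n\|_{L^\psi_\nu},\label{fatou}\\
 \Big\|\int g(r,\cdot)\,dm(r)\Big\|_{L^\psi_\nu}&\le\int\|g(r,\cdot)\|_{L^\psi_\nu}\,dm(r),\label{minkowski}
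\end{align}
where $m$ is a finite measure and $g\ge0$ is jointly measurable.

\subsection{Plans and the distance $W_\psi$}\label{subsec:plans}
For $\mu,\nu\in\Prob X$ let $\Gamma(\mu,\nu)$ be the narrowly compact set of probability measures on $X\times X$ with marginals $\mu$ and $\nu$.
The Wasserstein-Orlicz extended distance \cite{Sturm,Lisini14} is
$$W_\psi(\mu,\nu):=\min_{\gamma\in\Gamma(\mu,\nu)}\|\sfd\|_{L^\psi_\gamma}.$$
Since $\psi(\sfd/\lambda)$ is lower semicontinuous for each $\lambda>0$, the map $\gamma\mapsto\|\sfd\|_{L^\psi_\gamma}$ is narrowly lower semicontinuous, and the minimum is attained.

Let $\gamma\in\Gamma(\mu,\nu)$ and $\gamma'\in\Gamma(\nu,\sigma)$, and write $\gamma'(dy,dz)=\nu(dy)\gamma'_y(dz)$.
The \emph{composition} $\gamma'\circ\gamma\in\Gamma(\mu,\sigma)$ is the law of $(x,z)$ under the measure
\begin{equation}\label{glued}
 \gamma(dx,dy)\,\gamma'_y(dz).
\end{equation}
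A plan $\gamma$ defines a linear contraction $P_\gamma:L^2_\mu(X)\to L^2_\nu(X)$ by
$$\int_X (P_\gamma f)\,g\,d\nu=\int_{X\times X}f(x)g(y)\,d\gamma(x,y),$$
and $P_{\gamma'\circ\gamma}=P_{\gamma'}P_\gamma$.
The map $\gamma\mapsto P_\gamma$ is injective on $\Gamma(\mu,\nu)$.
It is continuous from the narrow topology to the weak operator topology, because $C_b(X)$ is dense in both $L^2$ spaces.

\subsection{Curves and Markov measures}
Let $I:=[0,T]$ and let $Y$ be an extended metric space.
We write $\Var(u;[s,t])$ for the pointwise variation of $u:I\to Y$ on $[s,t]$, and $BV(I;Y)$ for the set of \emph{right continuous} curves with finite variation on $I$.
For such a curve, $|Du|$ is the finite measure on $I$ determined by
$$|Du|(\{0\})=0,\qquad |Du|((s,t])=\Var(u;[s,t]).$$
The curve is absolutely continuous, $u\in AC(I;Y)$, exactly when $|Du|\ll\Leb^1$.
In that case the metric derivative $|u'|(t)$ exists for a.e. $t$ and $|Du|=|u'|\Leb^1$ (see \cite[Theorem 1.1.2]{AGS}).
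We write $u\in AC^\psi(I;Y)$ if moreover $|u'|\in L^\psi(I)$.

Every space of curves in $X$ carries the $\sigma$-algebra generated by the evaluations $e_t(u):=u(t)$.
On the Polish space $C(I;X)$ of $\tau$-continuous curves this is the Borel $\sigma$-algebra, so a probability measure on $AC(I;(X,\sfd))$ is also an element of $\Prob{C(I;X)}$.
We call $t_i^N:=i2^{-N}T$, $0\le i\le2^N$, the dyadic points of order $N$.
For $u\in BV(I;(X,\sfd))$, right continuity shows that $\Var(u;[s,t])$ is the increasing limit of the variations along the partitions made of $s$, $t$ and the dyadic points of order $N$ between them.
In particular it is a measurable function of $u$.

Let $\FF_s:=\sigma(e_r:r\le s)$.
A probability measure $\eta$ on a space of curves is \emph{Markov} if
\begin{equation}\label{markov}
 \E_\eta[f(e_t)\,|\,\FF_s]=\E_\eta[f(e_t)\,|\,e_s]\qquad\eta\text{-a.e.}
\end{equation}
for all $s<t$ and all bounded Borel $f$.
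A process is Markov if its law is.
This property depends only on the finite dimensional distributions.

\subsection{A selection theorem}\label{subsec:selection}
Let $J\subset\R$ be an interval and let $(H_t)_{t\in J}$ be separable Hilbert spaces.
A \emph{system} is a family $K=(K_{s,t})_{s<t}$ in which $K_{s,t}$ is a nonempty set of linear contractions from $H_s$ to $H_t$, compact in the weak operator topology, and
\begin{equation}\label{system}
 QP\in K_{r,t}\qquad\text{whenever }r<s<t,\quad P\in K_{r,s},\quad Q\in K_{s,t}.
\end{equation}
No convexity, and no regularity in $s$ and $t$, is required.

\begin{theorem}\label{th:selection}
For every system $K$ there are operators $P_{s,t}\in K_{s,t}$ such that $P_{s,t}P_{r,s}=P_{r,t}$ for all $r<s<t$ in $J$.
\end{theorem}

The proof needs some definitions and two lemmas.
Sets of operators always carry the weak operator topology.
In this topology $K_{s,t}$ is metrizable and the product is separately continuous.
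We let operators act componentwise on the Hilbert spaces $H_s^n$, $n\ge1$.
For $x\in H_s^n$ the set $K_{s,t}x\subset H_t^n$ is then weakly compact.

Let $G_{s,t}$ be the set of those $P\in K_{s,t}$ for which
\begin{equation}\label{generic}
 P_j\in K_{s,t},\quad P_j\to P\qquad\Longrightarrow\qquad\|P_jx-Px\|\to0\quad\forall x\in H_s.
\end{equation}
This set is nonempty.
Indeed, let $(h_k)$ be dense in $H_s$.
The functions $P\mapsto\|Ph_k\|$ are lower semicontinuous on $K_{s,t}$, so by Baire's theorem they have a common point of continuity $P$.
If $P_j\to P$, then $P_jh_k\to Ph_k$ weakly with convergence of the norms, hence strongly, and \eqref{generic} follows by density.

A \emph{gap} of a compact set $D\subset\R$ is a bounded connected component $(a,b)$ of $\R\setminus D$.
Let $s<t$, $x\in H_s^n$ and $\eps>0$.
An \emph{$\eps$-chain from $x$ on $[s,t]$} is a family of vectors $y_r\in H_r^n$, indexed by a compact set $D$ with $\min D=s$ and $\max D=t$, such that $y_s=x$ and
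\begin{itemize}
\item[(C1)] $y_{r'}\in K_{r,r'}y_r$ for all $r<r'$ in $D$;
\item[(C2)] $y_b\in G_{a,b}y_a$ for every gap $(a,b)$ of $D$;
\item[(C3)] every gap $(a,b)$ of $D$ satisfies $b-a\le\eps$ and
$$\|y_a\|^2-\|Qy_a\|^2\le\eps\qquad\forall r\in(a,b],\quad\forall Q\in K_{a,r}.$$
\end{itemize}
We call $y_t$ the end point of the chain.
By \eqref{system}, an $\eps$-chain followed by an $\eps$-chain from its end point is an $\eps$-chain.
Deleting some of the $n$ components also leaves an $\eps$-chain, since each component contributes a nonnegative amount to the difference in (C3).

\begin{lemma}\label{lemma:chains}
For all $s<t$, $x\in H_s^n$ and $\eps>0$ there is an $\eps$-chain from $x$ on $[s,t]$.
\end{lemma}

\begin{proof}
We first construct a chain on $[s,t_1]$ for some $t_1\in(s,t]$.
The function
$$\ell(r):=\min\{\|Qx\|^2:Q\in K_{s,r}\},\qquad r\in(s,t],$$
is non-increasing by \eqref{system}.
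Let $L\le\|x\|^2$ be its supremum.
Choose $t_1\in(s,t]$ with $t_1\le s+\eps$ and $\ell(t_1)\ge L-\eps$, a sequence $t_1>t_2>\cdots$ converging to $s$, and operators $P_k\in G_{t_{k+1},t_k}$.
The sets
$$B_k:=\{y\in K_{s,t_k}x:\|y\|^2\le L\}$$
are nonempty and weakly compact, and $P_kB_{k+1}\subset B_k$.
Thus any finite number of the closed conditions $y_{t_k}=P_ky_{t_{k+1}}$ can be satisfied in the compact space $\prod_kB_k$, and hence all of them can.
Together with $y_s:=x$, these vectors satisfy (C1) and (C2).
If $r\in(t_{k+1},t_k]$ and $Q\in K_{t_{k+1},r}$, then $Qy_{t_{k+1}}\in K_{s,r}x$, so that
$$\|Qy_{t_{k+1}}\|^2\ge\ell(r)\ge L-\eps\ge\|y_{t_{k+1}}\|^2-\eps.$$
This proves (C3).

Now consider all the $\eps$-chains from $x$ on intervals $[s,t']$ with $t'\le t$, and order them by prolongation to the right.
Take a totally ordered family without greatest element.
Its union is indexed by a set $D$ with $\theta:=\sup D\notin D$.
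By (C1) and \eqref{system}, the nonempty weakly compact sets $K_{r,\theta}y_r$ decrease as $r\in D$ increases, so we can pick $y_\theta$ in their intersection.
The set $D\cup\{\theta\}$ is compact and each of its gaps is a gap of a member of the family.
We have therefore found an upper bound.
By Zorn's lemma there is a maximal chain.
It reaches $t$, since otherwise the first part of the proof would prolong it.
\end{proof}

We order systems by inclusion of all the sets $K_{s,t}$.
By compactness, the intersection of a totally ordered family of systems is a system.
Hence every system contains a minimal one.

\begin{lemma}\label{lemma:minimal}
Let $K$ be a minimal system and $s<t$.
\begin{itemize}
\item[(a)] For every $r\in(s,t)$ the set $K_{r,t}K_{s,r}$ is dense in $K_{s,t}$.
\item[(b)] For every $n\ge1$, $x\in H_s^n$ and $\eps>0$, the set $A_{s,t}(x,\eps)$ of those $P\in K_{s,t}$ for which $Px$ is the end point of an $\eps$-chain from $x$ on $[s,t]$ is dense in $K_{s,t}$.
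\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $r$.
Put $K'_{a,b}:=\overline{K_{r,b}K_{a,r}}$ if $a<r<b$, and $K'_{a,b}:=K_{a,b}$ otherwise.
Let $a<b<c$.
The inclusion $K'_{b,c}K'_{a,b}\subset K'_{a,c}$ is immediate if $r\notin(a,c)$ or $r=b$.
If $a<r<b$, separate continuity gives
$$K_{b,c}\,\overline{K_{r,b}K_{a,r}}\subset\overline{K_{b,c}K_{r,b}K_{a,r}}\subset K'_{a,c},$$
and the case $b<r<c$ is symmetric.
So $K'$ is a system contained in $K$, and $K'=K$.

(b) For all $a<b$ define
$$K'_{a,b}:=\bigcap\big\{\overline{A_{a,b}(x,\eps)}:\ n\ge1,\ x\in H_a^n,\ \eps>0\big\}.$$
The sets $A_{a,b}(x,\eps)$ are nonempty by Lemma \ref{lemma:chains} and (C1).
Deleting components we see that
$$A_{a,b}\big((x,x'),\min\{\eps,\eps'\}\big)\subset A_{a,b}(x,\eps)\cap A_{a,b}(x',\eps').$$
By the finite intersection property, the compact set $K'_{a,b}$ is nonempty.

Let $P\in K'_{a,b}$, $Q\in K'_{b,c}$, $x\in H_a^n$ and $\eps>0$.
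If $P'\in A_{a,b}(x,\eps)$ and $Q'\in A_{b,c}(P'x,\eps)$, then $Q'P'\in A_{a,c}(x,\eps)$, by concatenation of chains.
We let first $Q'\to Q$ with $P'$ fixed, and then $P'\to P$.
This gives $QP\in\overline{A_{a,c}(x,\eps)}$, and therefore $QP\in K'_{a,c}$.
Again $K'$ is a system contained in $K$, so $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:selection}]
We may assume that $K$ is minimal, and it is enough to show that each $K_{s,t}$ has only one element.
With the convention $K_{a,a}:=\{\mathrm{Id}\}$, put
$$\rho_{a,b}(y,z):=\min_{P\in K_{a,b}}\|Py-z\|,\qquad a\le b,\quad y\in H_a,\quad z\in H_b.$$
This function is $1$-Lipschitz in each variable.
It is weakly lower semicontinuous in $z$, being the distance from a weakly compact set.
Since the operators are contractions, \eqref{system} yields
\begin{equation}\label{triangle}
 \rho_{a,c}(y,w)\le\rho_{a,b}(y,z)+\rho_{b,c}(z,w),\qquad a\le b\le c.
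\end{equation}
Fix $s<t$, $x\in H_s$ and $\beta>0$.
We shall find vectors $y_r\in H_r$, $r\in[s,t]$, with $y_s=x$, and a positive measure $\omega$ on $[s,t]$ of mass at most $\beta$, such that
\begin{equation}\label{goal}
 \rho_{r,r'}(y_r,y_{r'})\le\omega((r,r'])\qquad\text{whenever }s\le r<r'\le t.
\end{equation}

{\bf Step 1. (Construction on a dense set of times)}
We define by induction compact sets $D_0\subset D_1\subset\cdots\subset[s,t]$, vectors $y_r$ for $r\in D_n$, and positive measures $\omega_0\le\omega_1\le\cdots$, where $\omega_n$ has mass at most $(1-2^{-n})\beta$, so that
\begin{itemize}
\item[$(1_n)$] $\rho_{r,r'}(y_r,y_{r'})\le\omega_n((r,r'])$ for all $r<r'$ in $D_n$;
\item[$(2_n)$] for every gap $(a,b)$ of $D_n$ there is $P\in G_{a,b}$ with $\|Py_a-y_b\|\le\omega_n(\{b\})$;
\item[$(3_n)$] if $n\ge1$, the gaps of $D_n$ satisfy (C3) with $\eps=1/n$.
\end{itemize}
We start with $D_0:=\{s,t\}$, $\omega_0:=0$, $y_s:=x$ and any $y_t\in G_{s,t}x$.

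Suppose that stage $n$ is complete.
Let $(a_i,b_i)$ be the gaps of $D_n$, which are at most countably many, and let $P_i\in G_{a_i,b_i}$ be given by $(2_n)$.
Choose $\beta_i>0$ with $\sum_i\beta_i\le2^{-n-1}\beta$ and set $\omega_{n+1}:=\omega_n+\sum_i\beta_i\delta_{b_i}$.
By Lemma \ref{lemma:minimal}(b) and \eqref{generic}, there is a $\frac1{n+1}$-chain $(z^i_r)_{r\in E_i}$ from $y_{a_i}$ on $[a_i,b_i]$ with $\|z^i_{b_i}-P_iy_{a_i}\|\le\beta_i$.
Hence
\begin{equation}\label{enderror}
 \|z^i_{b_i}-y_{b_i}\|\le\omega_{n+1}(\{b_i\}).
\end{equation}
Put $D_{n+1}:=D_n\cup\bigcup_iE_i$ and $y_r:=z^i_r$ for $r\in E_i\cap(a_i,b_i)$.
The vectors already defined are not changed.
The set $D_{n+1}$ is compact and its gaps are the gaps of the sets $E_i$.

On $E_i$ the vectors $y_r$ and $z^i_r$ can differ only at $r=b_i$.
So (C1)--(C3) and \eqref{enderror} give $(2_{n+1})$, $(3_{n+1})$, and also $(1_{n+1})$ when $r,r'$ belong to the same $E_i$.
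For any other pair $r<r'$ in $D_{n+1}$ the set $D_n\cap[r,r']$ is nonempty.
Let $q$ and $q'$ be its minimum and maximum.
The required bound holds for the pairs $(r,q)$ and $(q',r')$ by the case just treated, and for $(q,q')$ by $(1_n)$.
Adding the three bounds and using \eqref{triangle} we obtain $(1_{n+1})$.

Let $D:=\bigcup_nD_n$ and $\omega:=\sup_n\omega_n$.
Then $D$ is dense in $[s,t]$ by $(3_n)$, and \eqref{goal} holds for $r,r'\in D$.

{\bf Step 2. (The remaining times)}
Let $r\in[s,t]\setminus D$, and now denote by $(a_n,b_n)$ the gap of $D_n$ containing $r$, for $n\ge1$.
Then $a_n\uparrow r$.
By $(2_n)$, Lemma \ref{lemma:minimal}(a) and \eqref{generic}, there are $Q_n\in K_{a_n,r}$ and $R_n\in K_{r,b_n}$ with
$$\|R_nQ_ny_{a_n}-y_{b_n}\|\le\omega(\{b_n\})+1/n.$$
Set $z_n:=Q_ny_{a_n}\in H_r$.
For $q\in D_n$, Step 1 and \eqref{triangle} give
\begin{align}
 \rho_{q,r}(y_q,z_n)&\le\omega((q,r))&&\text{if }q<r,\label{left}\\
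 \rho_{r,q}(z_n,y_q)&\le\omega((r,q])+1/n&&\text{if }q>r.\label{right}
\end{align}
By \eqref{left} with $q=s$, the sequence $(z_n)$ is bounded.
We define $y_r$ as the weak limit of a subsequence.
Weak lower semicontinuity in \eqref{left} gives
\begin{equation}\label{leftlimit}
 \rho_{q,r}(y_q,y_r)\le\omega((q,r))\qquad\forall q\in D,\quad q<r.
\end{equation}
In particular, for each $n$ there is $Q\in K_{a_n,r}$ with $\|Qy_{a_n}-y_r\|\le\omega((a_n,r))$.
Applying $(3_n)$ to this operator we get
$$\|z_n\|^2\le\|y_{a_n}\|^2\le\|Qy_{a_n}\|^2+\frac1n\le\big(\|y_r\|+\omega((a_n,r))\big)^2+\frac1n.$$
Since $\omega((a_n,r))\to0$, we have $\limsup_n\|z_n\|\le\|y_r\|$, and the subsequence converges strongly.
We can therefore pass to the limit in \eqref{right} as well:
\begin{equation}\label{rightlimit}
 \rho_{r,q}(y_r,y_q)\le\omega((r,q])\qquad\forall q\in D,\quad q>r.
\end{equation}
By \eqref{leftlimit} and \eqref{rightlimit}, \eqref{goal} holds when one of the two times is in $D$.
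If neither is, we insert a point of $D$ between them and use \eqref{triangle}.

{\bf Step 3. (Conclusion)}
Define
$$K'_{r,r'}:=\big\{P\in K_{r,r'}:\|Py_r-y_{r'}\|\le\omega((r,r'])\big\}\qquad\text{if }s\le r<r'\le t,$$
and $K'_{r,r'}:=K_{r,r'}$ for all other pairs.
These sets are compact, and they are nonempty by \eqref{goal}.
They satisfy \eqref{system} because the operators are contractions and $\omega$ is additive.
By minimality $K'=K$.
Thus $\|Px-y_t\|\le\beta$ for every $P\in K_{s,t}$, and $K_{s,t}x$ has diameter at most $2\beta$.
As $\beta$ and $x$ are arbitrary, $K_{s,t}$ has only one element.
\end{proof}

We shall use the theorem in the following form.

\begin{corollary}\label{cor:plans}
Let $X$ be a Polish space, $J\subset\R$ an interval and $\mu_t\in\Prob X$ for $t\in J$.
For $s<t$ let $\Gamma_{s,t}\subset\Gamma(\mu_s,\mu_t)$ be nonempty and narrowly closed, and assume that $\gamma'\circ\gamma\in\Gamma_{r,t}$ whenever $\gamma\in\Gamma_{r,s}$ and $\gamma'\in\Gamma_{s,t}$.
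Then there is a Markov process $(Z_t)_{t\in J}$ such that the law of $(Z_s,Z_t)$ belongs to $\Gamma_{s,t}$ for all $s<t$.
\end{corollary}

\begin{proof}
The spaces $H_t:=L^2_{\mu_t}(X)$ are separable, and by Subsection \ref{subsec:plans} the sets $\{P_\gamma:\gamma\in\Gamma_{s,t}\}$ form a system.
Theorem \ref{th:selection} gives plans $\gamma^{s,t}\in\Gamma_{s,t}$ with $\gamma^{s,t}\circ\gamma^{r,s}=\gamma^{r,t}$ for all $r<s<t$.
By these identities the measures
$$\mu_{t_0}(dx_0)\,\gamma^{t_0,t_1}_{x_0}(dx_1)\cdots\gamma^{t_{n-1},t_n}_{x_{n-1}}(dx_n),\qquad t_0<\dots<t_n,$$
are consistent.
Kolmogorov's extension theorem provides a process with these finite dimensional distributions, and their form shows that it is Markov.
\end{proof}

\section{Main theorem}\label{main}
We can now prove the Markov representation of curves in $(\Prob X,W_\psi)$.

\begin{theorem}\label{th:main}
Let $\psi$ satisfy \eqref{hp:psi}, let $(X,\tau,\sfd)$ be an extended Polish space, and let $\mu\in BV(I;(\Prob X,W_\psi))$.
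There is a probability measure $\eta$ on $BV(I;(X,\sfd))$ such that
\begin{itemize}
\item[(i)] $\eta$ is Markov;
\item[(ii)] $(e_t)_\#\eta=\mu_t$ for every $t\in I$;
\item[(iii)] for all $s<t$ in $I$,
$$W_\psi(\mu_s,\mu_t)\le\big\||Du|((s,t])\big\|_{L^\psi_\eta}\le|D\mu|((s,t]).$$
\end{itemize}
If $\psi$ is superlinear, then in addition
\begin{itemize}
\item[(iv)] there is a jointly measurable $g\ge0$ such that $|Du|=g(\cdot,u)|D\mu|$ for $\eta$-a.e. $u$, and $\|g(t,\cdot)\|_{L^\psi_\eta}=1$ for $|D\mu|$-a.e. $t$;
\item[(v)] if $\mu\in AC(I;(\Prob X,W_\psi))$, then $\eta$ is concentrated on $AC(I;(X,\sfd))$ and, for a.e. $t\in I$, the metric derivative $|u'|(t)$ exists $\eta$-a.e. and
\begin{equation}\label{speed}
 \big\||u'|(t)\big\|_{L^\psi_\eta}=|\mu'|(t).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We write $m:=|D\mu|$.

{\bf Step 1. (Choice of a Markov process)}
For $s<t$ let
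$$\Gamma_{s,t}:=\big\{\gamma\in\Gamma(\mu_s,\mu_t):\|\sfd\|_{L^\psi_\gamma}\le m((s,t])\big\}.$$
This set is narrowly closed.
It contains the optimal plans, since $W_\psi(\mu_s,\mu_t)\le m((s,t])$.
Let $\gamma\in\Gamma_{r,s}$ and $\gamma'\in\Gamma_{s,t}$.
Taking Orlicz norms with respect to the measure \eqref{glued} in the inequality $\sfd(x,z)\le\sfd(x,y)+\sfd(y,z)$, we find
$$\|\sfd\|_{L^\psi_{\gamma'\circ\gamma}}\le\|\sfd\|_{L^\psi_\gamma}+\|\sfd\|_{L^\psi_{\gamma'}}\le m((r,t]).$$
So Corollary \ref{cor:plans} applies.
It gives a Markov process $(Z_t)_{t\in I}$ on a probability space $(\Omega,\mathbb P)$, with marginals $\mu_t$, such that
\begin{equation}\label{increments}
 \|\sfd(Z_s,Z_t)\|_{L^\psi_{\mathbb P}}\le m((s,t])\qquad\forall s<t.
\end{equation}

{\bf Step 2. (Proof of (i), (ii) and (iii))}
The sums $\sum_i\sfd(Z_{t_i^N},Z_{t_{i+1}^N})$ increase with $N$, and by \eqref{increments} their norms are at most $m(I)$.
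By \eqref{fatou} their limit $V$ is finite almost surely.
On the event $\{V<+\infty\}$ the restriction of $Z$ to the dyadic points has finite variation.
Since $(X,\sfd)$ is complete, on this event we can define
$$U(t):=\lim_{q\to t,\ q>t,\ q\text{ dyadic}}Z_q\quad\text{for }t<T,\qquad U(T):=Z_T,$$
the limit being taken in the distance $\sfd$.
The curve $U$ is right continuous and has variation at most $V$.
On $\{V=+\infty\}$ we let $U$ be a fixed constant curve.

The limit also holds for $\tau$, so each $U(t)$ is measurable.
For $t<T$ and dyadic points $q_k\downarrow t$ with $q_k>t$, \eqref{fatou} and \eqref{increments} give
$$\|\sfd(Z_t,U(t))\|_{L^\psi_{\mathbb P}}\le\liminf_{k\to\infty}m((t,q_k])=0.$$
Hence $U(t)=Z_t$ almost surely, for every $t\in I$.
Let $\eta$ be the law of $U$ on $BV(I;(X,\sfd))$.
It has the finite dimensional distributions of $Z$, so (i) and (ii) hold.

The quantity $|Du|((s,t])$ is an increasing limit of variations along finite partitions of $[s,t]$.
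By \eqref{increments} each of these has norm at most $m((s,t])$, and \eqref{fatou} gives the second inequality in (iii).
The first one holds because $(e_s,e_t)_\#\eta\in\Gamma(\mu_s,\mu_t)$ and $\sfd(u(s),u(t))\le|Du|((s,t])$.

{\bf Step 3. (Absolute continuity of $|Du|$ with respect to $m$)}
From now on $\psi$ is superlinear.
If $t$ belongs to a dyadic interval $A=(t_i^N,t_{i+1}^N]$ with $m(A)>0$ we set
$$g_N(t,u):=\frac{|Du|(A)}{m(A)},$$
and we set $g_N(t,u):=0$ for all other $t$.
By (iii),
\begin{equation}\label{gN}
 \int\psi(g_N(t,u))\,d\eta(u)\le1\qquad\forall t\in I,\quad\forall N\in\N.
\end{equation}
By Fubini's theorem and Fatou's lemma, for $\eta$-a.e. $u$
$$F(u):=\liminf_{N\to\infty}\int_I\psi(g_N(t,u))\,dm(t)<+\infty.$$
Again by (iii), for $\eta$-a.e. $u$ the measure $|Du|$ vanishes on all the $m$-negligible dyadic intervals.
Fix $u$ with these two properties.

Given $M>0$, superlinearity provides $R>0$ with $x\le R+\psi(x)/M$ for all $x\ge0$.
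If $B$ is a finite union of dyadic intervals, then $|Du|(B)=\int_Bg_N(t,u)\,dm(t)$ for all large $N$.
Therefore
$$|Du|(B)\le R\,m(B)+F(u)/M.$$
By the monotone class theorem this inequality extends to all Borel sets $B\subset(0,T]$.
As $M$ is arbitrary, $|Du|\ll m$.

{\bf Step 4. (Proof of (iv))}
Let $g:=\liminf_Ng_N$, which is jointly measurable.
For $u$ as in Step 3, the functions $g_N(\cdot,u)$ are the dyadic averages, with respect to $m$, of the density of $|Du|$.
By the martingale convergence theorem, $|Du|=g(\cdot,u)m$.
By \eqref{gN} and \eqref{fatou}, $\|g(t,\cdot)\|_{L^\psi_\eta}\le1$ for every $t$.
On the other hand, (iii) and \eqref{minkowski} give
$$W_\psi(\mu_s,\mu_t)\le\int_{(s,t]}\|g(r,\cdot)\|_{L^\psi_\eta}\,dm(r).$$
Summing along a partition of $I$ and taking the supremum over partitions, we obtain $m(I)\le\int_I\|g(r,\cdot)\|_{L^\psi_\eta}\,dm(r)$.
So the integrand equals $1$ for $m$-a.e. $r$.

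{\bf Step 5. (Proof of (v))}
If $\mu$ is absolutely continuous, then $m=|\mu'|\Leb^1$.
By (iv), $\eta$-a.e. $u$ is absolutely continuous and satisfies
\begin{equation}\label{chain}
 |u'|(t)=g(t,u)|\mu'|(t)
\end{equation}
for a.e. $t$, with the convention $+\infty\cdot0=0$.
On $\sfd$-continuous curves the existence and the value of $|u'|(t)$ can be tested with rational increments.
Hence the set of pairs $(t,u)$ where $|u'|(t)$ exists and satisfies \eqref{chain} is measurable.
By Fubini's theorem, for a.e. $t$ the identity \eqref{chain} holds for $\eta$-a.e. $u$.
Taking norms and using (iv) we get \eqref{speed}.
\end{proof}

\begin{remark}\label{rem:linear}
Superlinearity is necessary for (v).
If it fails, then $\psi(x)\le Cx$ for some $C$, and $W_\psi\le CW_1$.
As observed in \cite{Lisini14}, the curve $\mu_t=(1-t)\delta_0+t\delta_1$, $t\in[0,1]$, in $\Prob\R$ is then Lipschitz and has no representation by continuous paths.

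For $\psi(x)=x$, property (iii) says that the measure $\int|Du|\,d\eta(u)$ is at most $|D\mu|$ and bounds the increments of $\mu$.
It is therefore equal to $|D\mu|$.
This is the identity of \cite{ALS24,ALS26}, obtained here with a Markov measure and on extended spaces.
\end{remark}

\begin{remark}\label{rem:filtration}
In \eqref{markov} one cannot replace $\FF_s$ by $\FF_{s+}:=\bigcap_{r>s}\FF_r$.
The only representation of $\mu_t=\frac12(\delta_{-t}+\delta_t)$ by continuous paths in $\R$ gives mass $\frac12$ to each of the curves $u(t)=\pm t$.
The sign is $\FF_{0+}$-measurable, but it is not a function of $u(0)$.
So the strong Markov property for the right continuous filtration fails in general.
Our argument does not show whether the strong Markov property can be achieved for the stopping times of $(\FF_s)$ itself; compare the questions in \cite{BJ21}.
Markov representations of minimal speed need not be unique, even on $\R$ \cite{BJ21}.
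\end{remark}

It remains to see when $\mu\in AC^\psi$ implies that the paths are in $AC^\psi$.
The answer is the condition
\begin{equation}\label{submult}
 \exists\,C>0:\qquad\psi(xy/C)\le C\,(1+\psi(x))(1+\psi(y))\qquad\forall x,y\ge0.
\end{equation}
It holds for the functions that define $W_p$, $1<p\le\infty$, and fails for $\psi(x)=e^x-x-1$.
In the February 2014 version of \cite[Theorem 3.1]{Lisini14}, concentration on $AC^\psi$ is stated without \eqref{submult}.
The next result shows that this part of the statement requires it.

\begin{proposition}\label{prop:energy}
Let $\psi$ satisfy \eqref{hp:psi} and be superlinear.
If \eqref{submult} holds and $\mu\in AC^\psi(I;(\Prob X,W_\psi))$, then the measure $\eta$ of Theorem \ref{th:main} is concentrated on $AC^\psi(I;(X,\sfd))$.
If \eqref{submult} fails, there are an extended Polish space $X$ and a curve $\mu\in AC^\psi([0,1];(\Prob X,W_\psi))$ which is not the family of marginals of any measure concentrated on $AC^\psi([0,1];(X,\sfd))$.
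\end{proposition}

\begin{proof}
Assume \eqref{submult} and choose $\lambda>0$ with $\int_I\psi(|\mu'|/\lambda)\,dt\le1$.
By \eqref{chain} and the bound $\int\psi(g(t,u))\,d\eta(u)\le1$,
$$\int\!\!\int_I\psi\Big(\frac{|u'|(t)}{C\lambda}\Big)\,dt\,d\eta(u)\le2C\int_I\Big(1+\psi\Big(\frac{|\mu'|(t)}{\lambda}\Big)\Big)\,dt<+\infty.$$
So $|u'|\in L^\psi(I)$ for $\eta$-a.e. $u$.

If \eqref{submult} fails, for every $k\ge1$ there are $x_k,y_k>0$ with
\begin{equation}\label{failure}
 \psi(4^{-k}x_ky_k)>4^k(1+\psi(x_k))(1+\psi(y_k)).
\end{equation}
In particular $\psi(x_k)$ and $\psi(y_k)$ are finite.
Put $\alpha_k:=2^{-k}/(1+\psi(x_k))$ and $\beta_k:=2^{-k}/(1+\psi(y_k))$.
In $[0,1)$ choose disjoint intervals $A_k$ of lengths $\alpha_k$, and disjoint intervals $B_k$ of lengths $\beta_k$.
The functions $f:=\sum_kx_k1_{A_k}$ and $h:=\sum_ky_k1_{B_k}$ have norm at most $1$ in $L^\psi(0,1)$.
Extend $h$ to $\R$ with period $1$, and for $\theta\in[0,1]$ set
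$$v_\theta(t):=\sum_kx_k\,h(\theta+t/\alpha_k)\,1_{A_k}(t),\qquad u_\theta(t):=\Big(\theta,\int_0^tv_\theta(r)\,dr\Big).$$
Note that $\int_0^1v_\theta=\int_0^1f\int_0^1h<+\infty$.

Let $X:=[0,1]\times\R$ with the Euclidean topology, and let $\sfd((\theta,z),(\theta',z'))$ be $|z-z'|$ if $\theta=\theta'$ and $+\infty$ otherwise.
This is an extended Polish space.
Let $\mu_t$ be the law of $u_\theta(t)$ when $\theta$ is uniformly distributed in $[0,1]$.
By \eqref{minkowski}, $W_\psi(\mu_s,\mu_t)\le\int_s^tf$, so $\mu\in AC^\psi$.

Consider any measure on $\sfd$-continuous curves with marginals $\mu_t$.
Almost every curve has a constant first coordinate $\theta$ and agrees with $u_\theta$ at rational times, so it is equal to $u_\theta$.
But for every $\theta$ and every $\lambda>0$
$$\int_0^1\psi\Big(\frac{v_\theta(t)}{\lambda}\Big)\,dt\ge\sum_k\alpha_k\beta_k\,\psi\Big(\frac{x_ky_k}{\lambda}\Big)=+\infty,$$
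because by \eqref{failure} all the terms with $4^k\ge\lambda$ exceed $1$.
Thus no $u_\theta$ belongs to $AC^\psi$.
\end{proof}

\section{Geodesics and other applications}\label{applications}

\subsection{Geodesics in $(\Prob X,W_\psi)$}
Here $I=[0,1]$.
A constant speed geodesic is a curve for which the distance between the points at times $s$ and $t$ is $L|t-s|$, for some $L<+\infty$.
The next result adds the Markov property to the representation of geodesics in \cite{Lisini07,Lisini14}.
The space $X$ is allowed to be branching.

\begin{corollary}
Let $\psi$ satisfy \eqref{hp:psi}, let $(X,\tau,\sfd)$ be an extended Polish space and let $\mu$ be a constant speed geodesic in $(\Prob X,W_\psi)$.
There is a Markov measure $\eta$ on $BV(I;(X,\sfd))$ such that $(e_s,e_t)_\#\eta$ is an optimal plan between $\mu_s$ and $\mu_t$ for all $s<t$.
If $\psi(x)=x^p$ with $1<p<\infty$, then $\eta$ is concentrated on constant speed geodesics of $(X,\sfd)$.
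\end{corollary}

\begin{proof}
Take $\eta$ from Theorem \ref{th:main}.
Since $|D\mu|((s,t])=W_\psi(\mu_s,\mu_t)$, optimality follows from (iii).
For $\psi(x)=x^p$, optimality and \eqref{speed} give
$$\int\sfd(u(0),u(1))^p\,d\eta(u)=W_p(\mu_0,\mu_1)^p=\int\!\!\int_0^1|u'|(t)^p\,dt\,d\eta(u).$$
By H\"older's inequality $\sfd(u(0),u(1))^p\le\int_0^1|u'|^p\,dt$, with equality only for constant speed geodesics.
\end{proof}

\subsection{Continuity and Fokker-Planck equations}
Let $X$ be Polish, and let $\eta,\eta'\in\Prob{C(I;X)}$ have the same marginal at time $s$.
We denote by $\eta\otimes_s\eta'$ the measure that agrees with $\eta$ on $[0,s]$, agrees with $\eta'$ on $[s,T]$, and makes these two parts of the curve conditionally independent given $u(s)$.

\begin{proposition}\label{prop:gluing}
Let $\RR\subset\Prob{C(I;X)}$ be a nonempty narrowly compact set of measures with the same marginals $(\mu_t)_{t\in I}$.
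If $\eta\otimes_s\eta'\in\RR$ for all $\eta,\eta'\in\RR$ and $s\in(0,T)$, then $\RR$ contains a Markov measure.
\end{proposition}

\begin{proof}
The sets $\Gamma_{s,t}:=\{(e_s,e_t)_\#\eta:\eta\in\RR\}$ are compact.
They are stable under composition, since for $r<s<t$
$$(e_r,e_t)_\#(\eta\otimes_s\eta')=\big((e_s,e_t)_\#\eta'\big)\circ\big((e_r,e_s)_\#\eta\big).$$
Let $Z$ be the Markov process given by Corollary \ref{cor:plans}.
For $t_0<\dots<t_n$ choose $\eta_i\in\RR$ such that $(e_{t_{i-1}},e_{t_i})_\#\eta_i$ is the law of $(Z_{t_{i-1}},Z_{t_i})$.
Gluing $\eta_1,\dots,\eta_n$ successively at $t_1,\dots,t_{n-1}$, we obtain an element of $\RR$ with the same joint law as $Z$ at the times $t_0,\dots,t_n$.
This is a closed condition.
By the finite intersection property, some element of $\RR$ has all the finite dimensional distributions of $Z$.
\end{proof}

Let $b:I\times\R^d\to\R^d$ and $a:I\times\R^d\to\R^{d\times d}$ be Borel, with $a$ symmetric and nonnegative, and put $L_t\varphi:=b(t,\cdot)\cdot\nabla\varphi+\frac12a(t,\cdot):\nabla^2\varphi$.
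Let $\mu:I\to\Prob{\R^d}$ be narrowly continuous and satisfy
\begin{equation}\label{FP}
 \partial_t\mu_t=L_t^*\mu_t\quad\text{in distributions},\qquad\int_I\int_{\R^d}(|a|+|b|)\,d\mu_t\,dt<+\infty.
\end{equation}
We say that $\eta\in\Prob{C(I;\R^d)}$ \emph{represents} this solution if it has marginals $\mu_t$ and
$$\varphi(u(t))-\int_0^tL_r\varphi(u(r))\,dr$$
is an $(\FF_t)$-martingale under $\eta$ for every $\varphi\in C_c^\infty(\R^d)$.
When $a=0$, the martingale condition means that $\eta$ is concentrated on absolutely continuous solutions of $u'(t)=b(t,u(t))$.
The superposition principle of Ambrosio, Figalli and Trevisan, in the form of \cite[Theorem 2.5]{Trevisan}, states that a representing measure exists under \eqref{FP}.

\begin{theorem}\label{th:FP}
Every narrowly continuous curve $\mu:I\to\Prob{\R^d}$ satisfying \eqref{FP} is represented by a Markov measure.
\end{theorem}

\begin{proof}
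We apply Proposition \ref{prop:gluing} to the nonempty set $\RR$ of representing measures.

Under $\eta\in\RR$ we have $u(t)=u(0)+A_t+M_t$, where $A_t=\int_0^tb(r,u(r))\,dr$ and $M$ is a continuous local martingale with $\langle M\rangle_t=\int_0^ta(r,u(r))\,dr$.
By the de la Vall\'ee Poussin criterion there is an increasing superlinear $\Theta\ge0$ with
$$\E_\eta\int_I\Theta\big((|a|+|b|)(r,u(r))\big)\,dr=\int_I\int_{\R^d}\Theta(|a|+|b|)\,d\mu_r\,dr<+\infty,$$
and this value does not depend on $\eta$.
Hence the laws of $A$ and of the trace of $\langle M\rangle$ are tight in the space of continuous curves.
Continuous local martingales starting from $0$ are tight when the traces of their brackets are \cite[Theorem VI.4.13]{JS}.
So $\RR$ is tight.

Let $s<t$ and let $\Phi$ be a bounded continuous $\FF_s$-measurable function.
On the closed set of measures with marginals $(\mu_r)$ consider the functional
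$$\eta\mapsto\int\Phi(u)\Big(\varphi(u(t))-\varphi(u(s))-\int_s^tw(r,u(r))\,dr\Big)\,d\eta(u).$$
It is continuous if $w$ is bounded and continuous.
Replacing $w$ by $\tilde w$ changes it by at most $\|\Phi\|_\infty\|w-\tilde w\|_{L^1(\mu_r\,dr)}$.
By density it is continuous for $w(r,\cdot)=L_r\varphi$ too.
So $\RR$ is closed, hence compact.

Finally let $\eta,\eta'\in\RR$.
Under $\eta\otimes_s\eta'$ the martingale condition on $[0,s]$ is the one for $\eta$.
For $s\le r<t$, by conditional independence, the increment on $[r,t]$ has the same conditional expectation given $\FF_r$ as given $\sigma(e_q:s\le q\le r)$.
The latter can be computed under $\eta'$, and it vanishes.
Thus $\eta\otimes_s\eta'\in\RR$.
\end{proof}

\subsection{Martingales with given marginals}
A family $(\mu_t)\subset\Prob{\R^d}$ with finite first moments increases in convex order if $t\mapsto\int\varphi\,d\mu_t$ is non-decreasing for every convex $\varphi:\R^d\to\R$.
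For $d=1$ the following result is Kellerer's theorem \cite{Kellerer}.

\begin{theorem}\label{th:kellerer}
Let $d\ge1$ and let $J\subset\R$ be an interval.
If $(\mu_t)_{t\in J}\subset\Prob{\R^d}$ increases in convex order, there is a martingale with marginals $\mu_t$ which is Markov in the sense of \eqref{markov}.
\end{theorem}

\begin{proof}
Let $\Gamma_{s,t}$ be the set of plans $\gamma\in\Gamma(\mu_s,\mu_t)$ such that $\int y\,\gamma_x(dy)=x$ for $\mu_s$-a.e. $x$.
Strassen's theorem \cite[Theorem 8]{Strassen} states that such plans exist for measures in convex order.
The condition is stable under composition.
It is equivalent to $\int\varphi(x)(y-x)\,d\gamma=0$ for all $\varphi\in C_b(\R^d)$, and this is a closed condition because the marginals are fixed and have finite first moments.
The process given by Corollary \ref{cor:plans} satisfies $\E[Z_t\,|\,Z_r,\ r\le s]=\E[Z_t\,|\,Z_s]=Z_s$ for $s<t$.
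\end{proof}

\begin{remark}
Pammer, Robinson and Schachermayer \cite{PRS} construct a strong Markov martingale in $\R^d$ after a Gaussian regularization of the marginals.
They also give a family in $\R^4$ that admits no Markov martingale in their setting, where natural filtrations are enlarged to satisfy the usual conditions.
As Remark \ref{rem:filtration} shows, this is a stronger requirement than \eqref{markov}, so their example does not conflict with Theorem \ref{th:kellerer}.
\end{remark}

\end{document}
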